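\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{On squarefree binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $1\leq k\leq n/2$. We show that if $\binom{n}{k}$ is squarefree then $k\leq \exp(C(\log n)^{1/2})$, which improves on the exponent $2/3$ of Granville and Ramar\'{e}. We also show that for all larger $k$ there is a divisor of $\binom{n}{k}$ between $(1-o(1))n$ and $n$.
\end{abstract}

\section{Introduction}
Let $n$ and $k$ be positive integers with $2k\leq n$, and let $\{x\}$ denote the fractional part of $x$. By Legendre's formula the exponent of a prime $p$ in $\binom{n}{k}$ is $\sum_{j\geq 1}\epsilon_{j}(p)$, where
\begin{equation}\label{carry}
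\epsilon_{j}(p)=\left\{\frac{k}{p^{j}}\right\}+\left\{\frac{n-k}{p^{j}}\right\}-\left\{\frac{n}{p^{j}}\right\}=
\begin{cases}
1 & \textrm{if } \{n/p^{j}\}<\{k/p^{j}\},\\
0 & \textrm{otherwise.}
\end{cases}
\end{equation}
One therefore expects $\binom{n}{k}$ to have a repeated prime factor unless $k$ is very small.

Erd\H{o}s conjectured that $\binom{2k}{k}$ is not squarefree for any $k>4$. S\'{a}rk\"{o}zy \cite{Sarkozy} proved this for large $k$, and the conjecture was established in full by Velammal \cite{Velammal} and by Granville and Ramar\'{e} \cite{GR}. Higher powers of primes dividing coefficients near the centre of Pascal's triangle were found by Sander \cite{Sander} and by Erd\H{o}s and Kolesnik \cite{EK}.

Away from the centre, Granville and Ramar\'{e} \cite{GR} showed that if $n$ is large and $\binom{n}{k}$ is squarefree then
\begin{equation}\label{old}
k<\exp\left(C(\log n)^{\frac{2}{3}}(\log\log n)^{\frac{1}{3}}\right).
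\end{equation}
They conjectured that in fact
\begin{equation}\label{conj}
k\ll (\log n\log\log n)^{2}.
\end{equation}
The bound (\ref{old}) reflects the range in which Vinogradov's method detects the equidistribution of $\{n/p^{j}\}$, and it seems not to have been improved since its publication in 1996. We do not prove (\ref{conj}), which remains open. We do, however, go beyond Vinogradov's range, for squares and for all higher powers, in

\begin{thm}\label{power}
For each integer $a\geq 1$ there is a $c=c(a)>0$ with the following property. If $k$ is sufficiently large in terms of $a$, and
\begin{equation*}
2k\leq n\leq \exp(c\log^{2}k),
\end{equation*}
then $p^{a}$ divides $\binom{n}{k}$ for at least $k^{c}$ primes $p$ with $k^{1/(2a+1)}<p\leq k$.
\end{thm}

The case $a=2$ gives

\begin{cor}\label{sqf}
There is an absolute constant $C$ such that, if $1\leq k\leq n/2$ and $\binom{n}{k}$ is squarefree, then
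\begin{equation*}
k\leq \exp\left(C(\log n)^{\frac{1}{2}}\right).
\end{equation*}
In particular, the $n$th row of Pascal's triangle has $O(\exp(C(\log n)^{1/2}))$ squarefree entries.
\end{cor}

The case $a=1$ contains a theorem of Konyagin \cite{Konyagin}: if $\binom{n}{k}$ has no prime factor $p\leq k$ then $\log n\gg \log^{2}k$. Our proof rests on his method, which has recently been applied by van Doorn and Tang \cite{vDT} to prime factors in $(k,2k)$. In both of these problems only $\epsilon_{1}(p)$ is at issue. The new ingredient here is the construction, in \S\ref{locate}, of short intervals on which the method can be applied to $\epsilon_{1}(p),\ldots,\epsilon_{a}(p)$ at once.

The exponent $2/3$ also occurs in a question of Erd\H{o}s and Graham, who asked whether $\binom{n}{k}$ must have a divisor between a fixed multiple of $n$ and $n$. On this we have

\begin{lem}[Bui, Naprienko, Pratt and Zaharescu \cite{BNPZ}]\label{bnpz}
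Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. If $\exp((\log n)^{2/3+\varepsilon})\leq k\leq n/2$ then $\binom{n}{k}$ has a divisor in $(n-n(\log n)^{-1/4},n]$.
\end{lem}

We treat smaller values of $k$ in \S\ref{divisor}, where we obtain

\begin{thm}\label{close}
If $k$ is sufficiently large and $k^{201}\leq n\leq \exp(10^{-10}\log^{2}k)$, then $\binom{n}{k}$ has a divisor in $[n-nk^{-1/1000},n]$.
\end{thm}

Using Theorem \ref{close} when $k\leq n^{1/201}$, and Lemma \ref{bnpz} otherwise, we deduce

\begin{cor}
If $n$ is sufficiently large and $\exp(10^{5}(\log n)^{1/2})\leq k\leq n/2$, then $\binom{n}{k}$ has a divisor in $(n-n(\log n)^{-1/4},n]$.
\end{cor}

We have not tried to optimise any of the numerical constants. We write $e(x)=e^{2\pi i x}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The letter $p$ always denotes a prime. Implied constants, and the meaning of `large', may depend on any parameter that has been declared fixed.

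\section{Outline of argument}\label{outline}
Suppose that $\{k/p^{j}\}\geq 1-\delta$ for some small $\delta$. Then (\ref{carry}) shows that
\begin{equation}\label{either}
\epsilon_{j}(p)=1 \quad\textrm{or}\quad \|n/p^{j}\|\leq \delta.
\end{equation}
For such primes there is no need to prove that $n/p^{j}$ is equidistributed: it suffices to know that it is seldom very close to an integer. We shall therefore use exponential sums for $k/p^{j}$, which is at most a fixed power of $p$, and the box principle for $n/p^{j}$, which may be far larger.

The box principle works best on a set of positive density. Accordingly, as in \cite{Konyagin}, we pass from $p$ to the integers $t=sp$ with $s$ small, for which $n/p^{j}=s^{j}n/t^{j}$. The rest of this section is a version of Konyagin's argument on rational points close to a curve. We give a complete proof of the form that we need.

Fix an integer $j\geq 1$ and real numbers $0<\eta\leq \frac{1}{10}$ and $0<\rho\leq 1$. Let $X$ be large, put $L=X^{\eta}$, and assume that
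\begin{equation}\label{range}
X^{j+2/\eta}\leq n\leq \exp(c_{0}\log^{2}X), \quad\textrm{where } c_{0}=\frac{\eta\rho}{200}.
\end{equation}
Write $f(t)=n/t^{j}$. Call an integer $t$ \emph{exceptional} if $\|wf(t)\|\leq L^{-5}$ for some integer $w$ with $1\leq w\leq L$. Let $I\subset[X,4X]$ be a set of at least $L$ consecutive integers. We suppose that $I$ has at least $\rho|I|$ exceptional elements, and derive a contradiction.

First we look for a difference of $f$ whose size is about $L^{-3}$. For $b\geq 0$ put
\begin{equation*}
F_{b}=|f^{(b)}(X)|=j(j+1)\cdots(j+b-1)\,nX^{-j-b}.
\end{equation*}
The ratio $F_{b+1}/F_{b}=(j+b)/X$ is at least $X^{-1}$, and it is at most $X^{-1/2}$ when $b\leq \log X$. By (\ref{range}) it follows that $F_{b}\geq 1$ for $b\leq 2/\eta$, and that $F_{b}\leq X^{-1}\leq L^{-3}$ for $b=\lceil 2c_{0}\log X\rceil$. Let $r$ be the least integer with $F_{r}\leq L^{-3}$. Then
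\begin{equation*}
2/\eta<r\leq 3c_{0}\log X, \qquad X^{-1}<L^{3}F_{r}\leq 1.
\end{equation*}
Hence the integer $q=\lfloor (L^{3}F_{r})^{-1/r}\rfloor$ satisfies
\begin{equation}\label{step}
1\leq q\leq X^{1/r}\leq L^{\frac{1}{2}}, \qquad 2^{-r}L^{-3}\leq q^{r}F_{r}\leq L^{-3}.
\end{equation}
Put $H=\lceil 4r/\rho\rceil$. We have $H\leq 5r/\rho\leq \frac{3}{40}\log L$, and $\frac{3}{40}\log 8<\frac{1}{4}$, so that for large $X$
\begin{equation}\label{loss}
4r^{2}8^{H}\leq L^{\frac{1}{4}}.
\end{equation}

Cut $I$ into runs of $qH$ consecutive integers. The number of integers left over is less than $qH$, which is at most $\rho|I|/2$. Each run is a union of $q$ arithmetic progressions of difference $q$ and length $H$. There are at most $|I|/H$ such progressions, and together they contain at least $\rho|I|/2$ exceptional integers. Some progression $\{t_{0}+qh: 0\leq h<H\}\subset I$ therefore contains at least $\rho H/2\geq 2r$ of them. This supplies distinct integers $h_{1},\ldots,h_{2r}\in[0,H)$, and integers $w_{i}\in[1,L]$, with
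\begin{equation}\label{near}
\|w_{i}f(t_{0}+qh_{i})\|\leq L^{-5} \quad (1\leq i\leq 2r).
\end{equation}

Let $\Delta$ be the difference operator $\Delta f(t)=f(t+q)-f(t)$, and put $D_{b}=|\Delta^{b}f(t_{0})|$. Since $f^{(b)}$ has constant sign,
\begin{equation*}
D_{b}=\int_{[0,q]^{b}}|f^{(b)}(t_{0}+u_{1}+\cdots+u_{b})|\,du_{1}\cdots du_{b}.
\end{equation*}
When $b=r$ the argument of $f^{(b)}$ lies in $[X,4X]$, so that $4^{-j-r}q^{r}F_{r}\leq D_{r}\leq q^{r}F_{r}$. By (\ref{step}) and (\ref{loss}),
\begin{equation}\label{Dr}
4^{-j}L^{-\frac{13}{4}}\leq D_{r}\leq L^{-3}.
\end{equation}
Moreover $|f^{(b+1)}(x+u)|\leq (j+b)X^{-1}|f^{(b)}(x)|$ for $x\geq X$ and $u\geq 0$, whence
\begin{equation}\label{decay}
D_{b+1}\leq \frac{q(j+b)}{X}D_{b}\leq X^{-\frac{1}{2}}D_{b} \quad (b<H).
\end{equation}

Next we construct an integral combination of the numbers in (\ref{near}) that isolates $D_{r}$. Consider the $r$ equations
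\begin{equation*}
\sum_{i=1}^{2r}z_{i}w_{i}\binom{h_{i}}{b}=0 \quad (0\leq b<r)
\end{equation*}
in the $2r$ unknowns $z_{i}$. The coefficients are integers not exceeding $2^{H}L$. By Siegel's lemma \cite[Lemma 2.9.1]{BG} there is a non-zero solution in integers with $|z_{i}|\leq 2r2^{H}L$.

The linear functional $\phi\mapsto\sum_{i}z_{i}w_{i}\phi(h_{i})$ vanishes on polynomials of degree less than $r$. It does not vanish on all polynomials, because the $h_{i}$ are distinct. There is thus an $R\geq r$ such that it vanishes on every polynomial of degree less than $R$, and on no polynomial of degree exactly $R$. Define the integers
\begin{equation*}
y_{i}=z_{i}\binom{h_{i}}{R-r}, \qquad M_{b}=\sum_{i=1}^{2r}y_{i}w_{i}\binom{h_{i}}{b}.
\end{equation*}
As a polynomial in $h$, the product $\binom{h}{R-r}\binom{h}{b}$ has degree $R-r+b$. Hence $M_{b}=0$ for $b<r$, while $|M_{r}|\geq 1$. Every binomial coefficient here is at most $2^{H}$, so (\ref{loss}) gives
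\begin{equation}\label{sizes}
\sum_{i=1}^{2r}|y_{i}|\leq 4r^{2}4^{H}L\leq L^{\frac{5}{4}}, \qquad |M_{b}|\leq 4r^{2}8^{H}L^{2}\leq L^{\frac{9}{4}}.
\end{equation}

Newton's formula $f(t_{0}+qh)=\sum_{b<H}\binom{h}{b}\Delta^{b}f(t_{0})$ is exact for integers $0\leq h<H$. Therefore
\begin{equation*}
\Xi:=\sum_{i=1}^{2r}y_{i}w_{i}f(t_{0}+qh_{i})=\sum_{r\leq b<H}M_{b}\Delta^{b}f(t_{0}).
\end{equation*}
By (\ref{decay}) and (\ref{sizes}) the terms with $b>r$ contribute at most $2L^{9/4}X^{-1/2}D_{r}\leq \frac{1}{2}D_{r}$ in absolute value. Using (\ref{Dr}) we find that
\begin{equation}\label{xi}
\tfrac{1}{2}\cdot 4^{-j}L^{-\frac{13}{4}}\leq |\Xi|\leq 2L^{-\frac{3}{4}}<\tfrac{1}{2}.
\end{equation}
In particular $\|\Xi\|=|\Xi|$. But (\ref{near}) and (\ref{sizes}) give $\|\Xi\|\leq L^{5/4}L^{-5}=L^{-15/4}$, which contradicts (\ref{xi}) for large $X$. We have proved

\begin{thm}\label{rare}
Fix an integer $j\geq 1$, and real numbers $0<\eta\leq\frac{1}{10}$ and $0<\rho\leq 1$. Let $X$ be sufficiently large, let $L=X^{\eta}$, and let $n$ satisfy (\ref{range}). If $I\subset[X,4X]$ is a set of at least $L$ consecutive integers, then there are fewer than $\rho|I|$ integers $t\in I$ for which
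\begin{equation*}
\left\|\frac{wn}{t^{j}}\right\|\leq L^{-5} \quad\textrm{for some integer $w$ with } 1\leq w\leq L.
\end{equation*}
\end{thm}

The upper limit in (\ref{range}) is imposed by (\ref{loss}). The order $r$ is about $\log n/\log X$, and we lose a factor exponential in $r$, against which we have only a fixed power of $X$ to spend. This accounts for the exponent $1/2$ in Corollary \ref{sqf}, and for our failure to reach (\ref{conj}).

It remains to find intervals $I$ containing many integers $t=sp$ for which the relevant fractional parts $\{k/p^{j}\}$ are at least $1-L^{-5}$.

\section{Applications}

\subsection{Locating a prime power}\label{locate}
In this subsection we prove Theorem \ref{power}. The integer $a$ is fixed throughout.

\subsubsection{Summing over the primes}
We need two estimates of a standard kind, in which any power saving will do.

\begin{lem}\label{vdc}
Fix an integer $B\geq 1$. There is a $\nu>0$, depending only on $B$, with the following property. Let $0<G\leq N^{B}$, and let $\phi$ be a smooth real function on an interval $\mathcal{J}\subset[N,2N]$ with $|\phi^{(b)}|\asymp GN^{-b}$ for $1\leq b\leq B+1$. Then
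\begin{equation*}
\sum_{m\in\mathcal{J}}e(\phi(m))\ll NG^{-1}+N^{1-\nu}.
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $N$ is large. If $G/N$ is below a suitable constant then $\phi'$ is monotonic and $|\phi'|\leq\frac{1}{2}$, and the Kusmin--Landau inequality \cite[Thm 2.1]{GK} gives the bound $N/G$. Otherwise let $b\geq 2$ be least with $\lambda=GN^{-b}\leq N^{-1/2}$. Then $b\leq B+1$ and $\lambda\geq N^{-3/2}$. With $K=2^{b-1}$, van der Corput's estimates \cite[Thms 5.9, 5.11 \& 5.13]{Titchmarsh} show that the sum is
\begin{equation*}
\ll N\lambda^{\frac{1}{2K-2}}+N^{1-\frac{2}{K}}\lambda^{-\frac{1}{2K-2}}\ll N^{1-\frac{1}{4K}}. \qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{primes}
Fix an integer $J\geq 1$ and a real number $A\geq 1$. There is a $\kappa>0$ with the following property. Let $g(x)=\sum_{j=l}^{J}\beta_{j}x^{-j}$, where $1\leq l\leq J$ and the $\beta_{j}$ are real. Put $F=|\beta_{l}|P^{-l}$, and suppose that
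\begin{equation}\label{dominant}
P^{\frac{1}{2}}\leq F\leq P^{A}, \qquad |\beta_{j}|P^{-j}\leq FP^{-\frac{1}{2}} \quad (l<j\leq J).
\end{equation}
Then $\sum_{P<p\leq 2P}e(g(p))\ll P^{1-\kappa}$.
\end{lem}
\begin{proof}
By partial summation it is enough to save a power of $P$ in $\sum_{P<m\leq P'}\Lambda(m)e(g(m))$, uniformly for $P'\leq 2P$. Apply Vaughan's identity \cite[Ch.\ 24]{Davenport} with both parameters equal to $P^{1/3}$. At the cost of a factor $P^{o(1)}$, we need only consider the sums
\begin{equation*}
S_{1}=\sum_{u\leq P^{2/3}}\max_{x\leq 2P}\Big|\sum_{P<uv\leq x}e(g(uv))\Big|, \qquad
S_{2}=\sum_{\substack{U<u\leq 2U,\ V<v\leq 2V\\ P<uv\leq P'}}\alpha_{u}\gamma_{v}\,e(g(uv)),
\end{equation*}
where $|\alpha_{u}|,|\gamma_{v}|\leq 1$, $UV\asymp P$ and $U,V\gg P^{1/3}$. We use Lemma \ref{vdc} with $B=\lceil 3A\rceil+1$.

By (\ref{dominant}) the term $j=l$ dominates each derivative of $v\mapsto g(uv)$ of order at most $B+1$. The inner sum in $S_{1}$ may thus be estimated with $N=P/u$ and $G=F$. This gives $S_{1}\ll (P^{-1/2}+P^{-\nu/3})P\log P$.

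Cauchy's inequality gives
\begin{equation*}
|S_{2}|^{2}\ll V\sum_{U<u,u'\leq 2U}\Big|\sum_{v}e\Big(\sum_{j=l}^{J}\beta_{j}(u^{-j}-u'^{-j})v^{-j}\Big)\Big|,
\end{equation*}
in which $v$ runs over a subinterval of $(V,2V]$. There are $O(U+U^{2}P^{-1/4})$ pairs with $|u-u'|\leq UP^{-1/4}$, and these we treat trivially. For the others we note that $|u^{-j}-u'^{-j}|\asymp|u-u'|U^{-j-1}$, so that the term $j=l$ again dominates. Lemma \ref{vdc} applies with $N=V$ and $G=F|u-u'|/U\geq P^{1/4}$. Hence $|S_{2}|^{2}\ll(P^{-1/4}+P^{-\nu/3})P^{2}$.
\end{proof}

\subsubsection{Choosing $X$}
Define $X$ by $k=X^{a+1/2}$. For $t\asymp X$ the numbers $k/t,\ldots,k/t^{a}$ are then large enough to be equidistributed, whereas $k/t^{a+1}$ is small enough to be neglected. Write
\begin{equation*}
\mathbf{v}(t)=\left(\{k/t\},\{k/t^{2}\},\ldots,\{k/t^{a}\}\right).
\end{equation*}

Let $s\leq X^{1/2}$ be a positive integer and put $P=X/s$. Let $m_{1},\ldots,m_{a}$ be integers, not all zero, with $|m_{j}|\leq X^{1/4}$, and let $m_{l}$ be the first that is non-zero. The function $g(x)=\sum_{j}m_{j}k(sx)^{-j}$ has $|\beta_{j}|P^{-j}=|m_{j}|X^{a+1/2-j}$. Thus $X^{1/2}\leq F\leq X^{a}$, and $|\beta_{j}|P^{-j}\leq FX^{-3/4}$ for $j>l$. It follows that (\ref{dominant}) holds with $A=2a$, and Lemma \ref{primes} saves a power of $X$ in the sum over primes. When $s=1$, Lemma \ref{vdc} does the same for the sum over all integers in $(X,2X]$.

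By the Erd\H{o}s--Tur\'{a}n--Koksma inequality \cite[Thm 1.21]{DT} there is therefore a $\kappa_{1}>0$, depending only on $a$, such that
\begin{align}
\#\{X<t\leq 2X: \mathbf{v}(t)\in Q\}&=\left(|Q|+O(X^{-\kappa_{1}})\right)X, \label{eqint}\\
\#\{p: X<sp\leq 2X,\ \mathbf{v}(sp)\in Q\}&=\left(|Q|+O(X^{-\kappa_{1}})\right)\left(\pi(2X/s)-\pi(X/s)\right). \label{eqprime}
\end{align}
These hold uniformly for $s\leq X^{1/2}$ and for all boxes $Q\subset[0,1)^{a}$, the volume of $Q$ being denoted by $|Q|$.

\subsubsection{Choosing $\eta$ and $\rho$}
We take
\begin{equation*}
\eta=\min\left(\frac{1}{6a+12},\ \frac{\kappa_{1}}{2a(a+6)}\right), \qquad \rho=\frac{\eta}{2a^{2}4^{a}}.
\end{equation*}
With $L=X^{\eta}$ as before, put $\delta_{j}=L^{-5-2j}$ and $\delta=\delta_{1}\cdots\delta_{a}=L^{-a(a+6)}$. The choice of $\eta$ ensures that
\begin{equation}\label{etas}
L^{a}X^{-\frac{1}{2}}\leq \delta_{a}/L, \qquad \delta\geq X^{-\kappa_{1}/2}.
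\end{equation}
We shall use the two boxes
\begin{equation*}
Q_{0}=\prod_{j=1}^{a}[1-2\delta_{j},1-\delta_{j}), \qquad Q_{1}=\prod_{j=1}^{a}[1-3\delta_{j},1),
\end{equation*}
whose volumes are $\delta$ and $3^{a}\delta$.

\subsubsection{Choosing the interval}
Partition the integers of $(X,2X]$ into blocks, each consisting of between $L$ and $3L$ consecutive integers. The $\delta_{j}$ have been made to decrease rapidly in order to secure

\begin{lem}\label{stable}
Let $k$ be large. If $\mathbf{v}(t)\in Q_{0}$ for one element $t$ of a block, then $\mathbf{v}(t')\in Q_{1}$ for every element $t'$ of that block.
\end{lem}
\begin{proof}
Write $t'=t+h$, where $|h|\leq 3L$. Since $kX^{-a-1}=X^{-1/2}$, Taylor's theorem gives
\begin{equation*}
\frac{k}{(t+h)^{j}}=\frac{k}{t^{j}}+\sum_{b=1}^{a-j}\binom{-j}{b}h^{b}\frac{k}{t^{j+b}}+O\left(L^{a}X^{-\frac{1}{2}}\right) \quad (1\leq j\leq a).
\end{equation*}
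The coefficient $\binom{-j}{b}h^{b}$ is an integer of size $O(L^{b})$, and $\|k/t^{j+b}\|\leq 2\delta_{j+b}=2\delta_{j}L^{-2b}$. Each term of the sum is thus within $O(\delta_{j}/L)$ of an integer. By (\ref{etas}) the error term is also $O(\delta_{j}/L)$. Hence $k/t'^{j}$ and $k/t^{j}$ differ, modulo $1$, by less than $\delta_{j}$.
\end{proof}

Call $t\in(X,2X]$ \emph{suitable} if $t=sp$ with $s\leq L^{1/a}$. In this case $p>X/L>t^{1/2}$, so $s$ and $p$ are determined by $t$. By (\ref{eqprime}), (\ref{etas}) and the prime number theorem, the number of suitable $t$ with $\mathbf{v}(t)\in Q_{0}$ is at least
\begin{equation*}
(1+o(1))\frac{\delta X}{\log X}\sum_{s\leq L^{1/a}}\frac{1}{s}\geq\left(\frac{\eta}{a}+o(1)\right)\delta X.
\end{equation*}
By Lemma \ref{stable} and (\ref{eqint}), the blocks containing these $t$ have at most $(3^{a}+o(1))\delta X$ elements in all. Since $2a\rho=\eta/(a4^{a})$, one of these blocks, $I$ say, contains at least $2a\rho|I|$ suitable integers. Every $t\in I$ has $\mathbf{v}(t)\in Q_{1}$.

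Let $t=sp\in I$ be suitable and let $1\leq j\leq a$. Then $k/t^{j}$ falls short of an integer by a positive amount not exceeding $3L^{-7}$. On multiplying by the integer $s^{j}\leq L$ we obtain
\begin{equation}\label{top}
\{k/p^{j}\}\geq 1-3L^{-6}\geq 1-L^{-5} \quad (1\leq j\leq a).
\end{equation}

\subsubsection{Large $n$}
Put $A_{0}=a+2/\eta$, and suppose that $k^{A_{0}}\leq n\leq\exp(c\log^{2}k)$. If $c\leq c_{0}(a+\frac{1}{2})^{-2}$ then (\ref{range}) holds for every $j\leq a$. We apply Theorem \ref{rare} to the block $I$ once for each such $j$, and discard fewer than $a\rho|I|$ integers in total. At least $a\rho|I|\geq\rho L$ suitable integers $t=sp$ survive, and for each of them
\begin{equation*}
\|n/p^{j}\|=\|s^{j}n/t^{j}\|>L^{-5} \quad (1\leq j\leq a).
\end{equation*}
By (\ref{either}) and (\ref{top}) we have $\epsilon_{1}(p)=\cdots=\epsilon_{a}(p)=1$, so that $p^{a}$ divides $\binom{n}{k}$.

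These primes satisfy $k^{1/(2a+1)}=X^{1/2}<p\leq 2X\leq k$. They are distinct, since each exceeds the length of $I$. As $L$ is a fixed power of $k$, there are at least $k^{c}$ of them if $c$ is small enough.

\subsubsection{Small $n$}
Now suppose that $2k\leq n<k^{A_{0}}$. Here equidistribution is available, and we use it in the manner of \cite{Sarkozy} and \cite{Sander}. Put $P=k^{1/(2a+1)}$. Let $1\leq j\leq 2a$, and let $y$ be any one of $k$, $n-k$ and $n$, so that $P\leq yP^{-j}\leq P^{(2a+1)A_{0}}$.

For each fixed integer $m\neq 0$, Lemma \ref{primes} applies to $g(x)=myx^{-j}$ with $A=(2a+1)A_{0}+1$. By the Erd\H{o}s--Tur\'{a}n inequality the mean value of $\{y/p^{j}\}$ over $P<p\leq 2P$ is $\frac{1}{2}+o(1)$, uniformly in $n$. It follows from (\ref{carry}) that the mean value of $\epsilon_{1}(p)+\cdots+\epsilon_{2a}(p)$ is $a+o(1)$.

This sum is an integer between $0$ and $2a$. If it is at least $a$ for a proportion $\sigma$ of the primes, then
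\begin{equation*}
a+o(1)\leq(a-1)(1-\sigma)+2a\sigma,
\end{equation*}
and so $\sigma\geq 1/(a+1)+o(1)$. Hence $p^{a}$ divides $\binom{n}{k}$ for $\gg P/\log P$ primes $p\in(P,2P]$. This completes the proof of Theorem \ref{power}.

\subsection{A divisor close to $n$}\label{divisor}
Let $k$ and $n$ be as in Theorem \ref{close}. We build the required divisor two primes at a time.

\subsubsection{A pair of primes}

\begin{lem}\label{pair}
Let $k^{1.65}\leq Z\leq k^{1.75}$, and let $\mathcal{E}$ be a set of at most $\log k$ primes. Then $\binom{n}{k}$ has distinct prime factors $p_{1},p_{2}\notin\mathcal{E}$ with $(1-k^{-1/1000})Z\leq p_{1}p_{2}\leq Z$.
\end{lem}
\begin{proof}
Put $m=\lfloor k^{399/400}Z^{-1/2}\rfloor$, $X=k/m$ and $Y=X^{2/3}$. Then $X\sim Z^{1/2}k^{1/400}$, so that $k^{0.8}\leq X\leq k^{0.9}$. We take $j=1$, $\eta=\frac{1}{100}$ and $\rho=10^{-5}$. The hypothesis of Theorem \ref{close} then implies (\ref{range}).

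Let $I$ be the set of integers in $(X,X+Y]$. For $t\in I$ we have
\begin{equation*}
0<m-\frac{k}{t}\leq\frac{mY}{X}=kX^{-\frac{4}{3}}\leq X^{-\frac{1}{12}}.
\end{equation*}
If $t=sp$ with $s\leq L=X^{1/100}$, it follows that $\{k/p\}\geq 1-LX^{-1/12}\geq 1-L^{-5}$. By (\ref{either}), either $p$ divides $\binom{n}{k}$ or $\|sn/t\|\leq L^{-5}$.

Call a positive integer $s\leq L$ \emph{good} if $sp\in I$ for some prime factor $p\notin\mathcal{E}$ of $\binom{n}{k}$, and \emph{bad} otherwise. By a theorem of Huxley \cite{Huxley} we have $\pi(x+y)-\pi(x)\sim y/\log x$ for $x^{0.6}\leq y\leq x$. For each $s\leq L$ there are therefore at least $Y/(2s\log X)$ primes $p\notin\mathcal{E}$ with $sp\in I$. If $s$ is bad, all of these integers $sp$ are counted in Theorem \ref{rare}. Different pairs $(s,p)$ give different integers, since $p>(sp)^{1/2}$. As $|I|\leq 2Y$ we conclude that
\begin{equation}\label{bad}
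\sum_{s\ \mathrm{bad}}\frac{1}{s}\leq 4\rho\log X\leq 4\cdot 10^{-5}\log k.
\end{equation}

Put $T=(X+Y)^{2}/Z\sim k^{1/200}$. For real $u\in[T^{1/4},T^{1/3}]$ let $s_{1}=\lceil u\rceil$ and $s_{2}=\lceil T/u\rceil$; both lie in $[2,L]$. We measure sets of $u$ by $du/u$. The set on which $s_{1}$ takes a given value $s$ has measure at most $\log(s/(s-1))\leq 2/s$, and the same is true of $s_{2}$. By (\ref{bad}), the set on which $s_{1}$ or $s_{2}$ is bad has measure at most $1.6\cdot 10^{-4}\log k$. The whole range has measure $\frac{1}{12}\log T>4\cdot 10^{-4}\log k$. We may therefore choose $u$ so that $s_{1}$ and $s_{2}$ are both good.

Let $p_{1}$ and $p_{2}$ be the corresponding primes. They are distinct, since $s_{2}>2s_{1}$ while $s_{1}p_{1}$ and $s_{2}p_{2}$ both lie in $(X,2X]$. Finally $T\leq s_{1}s_{2}\leq T(1+T^{-1/4})^{2}$, and hence
\begin{equation*}
\left(1-O(k^{-\frac{1}{800}})\right)Z\leq\frac{X^{2}}{s_{1}s_{2}}\leq p_{1}p_{2}\leq\frac{(X+Y)^{2}}{s_{1}s_{2}}\leq Z. \qedhere
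\end{equation*}
\end{proof}

\subsubsection{Assembling the divisor}
Let $N$ be an integer nearest to $\log n/(1.7\log k)$, and put $Z_{0}=n^{1/N}$. The hypothesis on $n$ gives $118\leq N\leq\frac{1}{2}\log k$, and so $k^{1.69}\leq Z_{0}\leq k^{1.71}$.

Starting from $d_{0}=1$, we construct for $1\leq i\leq N$ a divisor $d_{i}$ of $\binom{n}{k}$ that is a product of $2i$ distinct primes and satisfies
\begin{equation}\label{ind}
(1-k^{-1/1000})Z_{0}^{i}\leq d_{i}\leq Z_{0}^{i}.
\end{equation}
Given $d_{i-1}$, apply Lemma \ref{pair} with $Z=Z_{0}^{i}/d_{i-1}$, which lies in $[Z_{0},2Z_{0}]$, and with $\mathcal{E}$ the set of primes dividing $d_{i-1}$. Then $d_{i}=d_{i-1}p_{1}p_{2}$ has the required properties. Since $Z_{0}^{N}=n$, the case $i=N$ of (\ref{ind}) is Theorem \ref{close}.

\end{document}
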